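\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,xcolor,hyperref}
\usepackage[margin=1.1in]{geometry}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true,citecolor=darkblue,linkcolor=darkblue}
\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}
\setlist[enumerate]{label=\textnormal{(\roman*)}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\def\la{\lambda}\def\al{\alpha}\def\be{\beta}\def\ka{\kappa}\def\ve{\varepsilon}
\def\zz{\mathbb Z}\def\cc{\mathbb C}\def\rr{\mathbb R}
\def\ba{\mathbf a}\def\bb{\mathbf b}\def\bg{\mathbf g}\def\bz{\mathbf z}\def\be{\beta}\def\bee{\mathbf e}
\def\les{\leqslant_s}
\def\<{\langle}\def\>{\rangle}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\Hom}{Hom}
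\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Rep}{Rep}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SYT}{SYT}\DeclareMathOperator{\coker}{coker}

\title[The Fomin--Fulton--Li--Poon inequality]{Supports, multiplicities and equality conditions for the Fomin--Fulton--Li--Poon inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fomin, Fulton, Li and Poon (FFLP) defined an operation $(\la,\mu)\to(\la^*,\mu^*)$ on pairs of partitions, and conjectured that $s_{\la^*}s_{\mu^*}-s_\la s_\mu$ is Schur positive. We prove the support version of this conjecture in full generality, including skew shapes: every Schur function occurring in $s_\la s_\mu$ also occurs in $s_{\la^*}s_{\mu^*}$. The proof is based on a rearrangement lemma for representations of quivers with an involution. We then prove the conjecture itself for pairs without ties, and hence for almost all pairs with a bounded number of rows. For arbitrary pairs, we prove it after multiplication by an explicit product of Schur functions. This gives the FFLP inequality for all nonnegative evaluations, and its equality conditions. The conjecture remains open for some pairs with ties.
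\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{Foreword}
A correlation inequality says that a product grows when its two factors are suitably rearranged. For Schur functions, three rearrangements have received most of the attention. One can replace two Young diagrams by their union and intersection, which gives the \defn{Lam--Postnikov--Pylyavskyy {\rm(LPP)} inequality} \cite{LPP07}. One can move them towards their average, which gives the \defn{Okounkov inequality} \cite{Oko97,LPP07}. Chan and Pak \cite{CP26} recently determined when these two are equalities, and Speyer \cite{Spe26} proved a long conjectured common generalization. His proof uses the Ahlswede--Daykin inequality.

The third rearrangement is the \defn{$*$-operation} of Fomin, Fulton, Li and Poon \cite{FFLP05}. It came out of their work on eigenvalues and singular values of matrices, and the corresponding inequality has been a conjecture for over twenty years. It is of a different nature than the other two, since the $*$-operation preserves neither the sums of rows nor the sums of columns.

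In this paper we prove, for all pairs of shapes, the containment of Schur supports predicted by this conjecture (Theorem~\ref{t:supp}), and the predicted inequality for all nonnegative evaluations (Corollary~\ref{c:eval}). We also find the equality conditions (Theorem~\ref{t:eq}). The inequality for the \emph{multiplicities} is proved here only under a genericity assumption (Theorem~\ref{t:ties}), so we do not settle the whole conjecture.

\subsection{The FFLP conjecture}
For partitions $\la$ and $\mu$, define $(\la,\mu)^*=(\la^*,\mu^*)$ by
\begin{equation}\label{eq:star}
\begin{aligned}
\la^*_k\ &:=\ \la_k-k+\#\{\,l\ge1:\ \mu_l-l\ge\la_k-k\,\},\\
\mu^*_l\ &:=\ \mu_l-l+1+\#\{\,k\ge1:\ \la_k-k>\mu_l-l\,\}.
\end{aligned}
\end{equation}
Both are partitions, each depends on both $\la$ and $\mu$, and $|\la^*|+|\mu^*|=|\la|+|\mu|$. We write $f\les g$ when $g-f$ is Schur positive.

\begin{conj}[{\defn{FFLP inequality} \cite[Conj.~5.1]{FFLP05}}]\label{conj:FFLP}
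For all partitions $\la$ and $\mu$, we have:
\begin{equation}\label{eq:FFLP}\tag{FFLP}
s_\la\cdot s_\mu\ \les\ s_{\la^*}\cdot s_{\mu^*}\,.
\end{equation}
\end{conj}

In terms of Littlewood--Richardson coefficients, this says that $c^\nu_{\la,\mu}\le c^\nu_{\la^*,\mu^*}$ for all~$\nu$. Bergeron, Biagioli and Rosas \cite{BBR06} extended the conjecture to skew shapes, by applying \eqref{eq:star} separately to the outer and to the inner partitions.

{\small
\begin{ex}\label{ex:intro}
We have $(22,\,1)^*=(11,\,21)$, and $s_{11}s_{21}-s_{22}s_1=s_{311}+s_{2111}$. For a larger example, $(5522,\,11)^*=(431,\,3221)$. Here the row sums change from $(6,6,2,2)$ to $(7,5,3,1)$, and the column sums change from $(6,4,2,2,2)$ to $(7,5,3,1)$.
\end{ex}}

\subsection{Support containment}
The \defn{Schur support} $\supp f$ of a symmetric function $f$ is the set of partitions $\nu$ such that $s_\nu$ has a nonzero coefficient in~$f$. Our main result has no assumptions on the shapes.

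\begin{thm}[{\defn{Support version of the FFLP conjecture}}]\label{t:supp}
Let $\la/\al$ and $\mu/\be$ be skew shapes, and let $(\la^*,\mu^*)=(\la,\mu)^*$, \ $(\al^*,\be^*)=(\al,\be)^*$. Then:
\begin{equation}\label{eq:supp}
\supp\big(s_{\la/\al}\cdot s_{\mu/\be}\big)\ \subseteq\ \supp\big(s_{\la^*/\al^*}\cdot s_{\mu^*/\be^*}\big).
\end{equation}
In particular, $c^\nu_{\la,\mu}>0$ implies $c^\nu_{\la^*,\mu^*}>0$.
\end{thm}

We prove Theorem~\ref{t:supp} in Section~\ref{s:supp}. It shows that Conjecture~\ref{conj:FFLP} and its skew extension hold whenever the product on the left is multiplicity-free. For straight shapes, such products were classified by Stembridge \cite{Ste01}.

The skew version also has a consequence for other classical groups. Recall that the tensor product multiplicities of orthogonal and symplectic groups of large rank are the \defn{Newell--Littlewood numbers} $N_{\la,\mu,\nu}=\sum_\al\<s_{\la/\al}\,s_{\mu/\al},\,s_\nu\>$, see \cite{Koi89}. Since $(\al,\al)^*=(\al,\al)$, we obtain:

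\begin{cor}\label{c:NL}
If $N_{\la,\mu,\nu}>0$, then $N_{\la^*,\mu^*,\nu}>0$.
\end{cor}

\subsection{Multiplicities}
The two counts in \eqref{eq:star} compare the numbers $\la_k-k$ with the numbers $\mu_l-l$. We can handle all multiplicities when these numbers do not collide.

\begin{definition}[{\defn{ties}}]
A \defn{tie} of $(\la,\mu)$ is a pair of positive integers $k\ne l$ such that $\la_k-k=\mu_l-l$.
\end{definition}

\begin{thm}[{\defn{FFLP inequality for pairs without ties}}]\label{t:ties}
Suppose that either $(\la,\mu)$ or the pair of conjugate partitions $(\la',\mu')$ has no ties. Then \eqref{eq:FFLP} holds.
\end{thm}

\begin{cor}\label{c:generic}
Fix $\ell\ge1$, and consider pairs $(\la,\mu)$ of partitions with at most $\ell$ parts.
\begin{enumerate}
\item Among the pairs with all parts at most $M$, the proportion which satisfy \eqref{eq:FFLP} is $1-O(1/M)$, as $M\to\infty$.
\item For every pair $(\la,\mu)$ and every integer $N\ge\ell$, the stretched pair $(N\la,N\mu)$ satisfies \eqref{eq:FFLP}.
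\end{enumerate}
\end{cor}

For an arbitrary pair, the conjecture becomes true after multiplying both sides by the same factor. For $j\in\zz$, write $j_+:=\max\{j,0\}$ and $j_-:=\max\{-j,0\}$. Define partitions $\la^{(j)}$ and $\mu^{(j)}$ by
\begin{equation}\label{eq:chain}
\la^{(j)}_k:=\max\{\la_k-j_+\,,\ \la^*_k-j_-\},\qquad
\mu^{(j)}_l:=\max\{\mu^*_l-j_+\,,\ \mu_l-j_-\}.
\end{equation}

\begin{thm}[{\defn{FFLP inequality with a multiplier}}]\label{t:mult}
Let $\la,\mu$ be partitions with at most $\ell\ge1$ parts, and let $P:=\prod_{|j|<\ell}s_{\la^{(j)}}s_{\mu^{(j)}}$. Then:
\[
P\cdot s_\la\cdot s_\mu\ \les\ P\cdot s_{\la^*}\cdot s_{\mu^*}\,.
\]
\end{thm}

We prove Theorems~\ref{t:ties} and~\ref{t:mult} in Section~\ref{s:mult}.

\subsection{Evaluations and equality conditions}
Let $\mathrm f(\la):=|\SYT(\la)|/|\la|!$, which is the reciprocal of the product of hook lengths of~$\la$. The second inequality below is the FFLP analogue of Bj\"orner's inequality, cf.\ \cite[$\S$4.1]{CP26}.

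\begin{cor}\label{c:eval}
For all partitions $\la,\mu$ and all $z=(z_1,\ldots,z_N)\in\rr_{\ge0}^N$, we have:
\begin{align}
s_\la(z)\cdot s_\mu(z)\ &\le\ s_{\la^*}(z)\cdot s_{\mu^*}(z),\label{eq:eval}\\
\mathrm f(\la)\cdot\mathrm f(\mu)\ &\le\ \mathrm f(\la^*)\cdot\mathrm f(\mu^*).\label{eq:hook}
\end{align}
\end{cor}

\begin{thm}[{\defn{Equality conditions for the FFLP inequality}}]\label{t:eq}
For all partitions $\la$ and $\mu$, the following are equivalent:
\begin{enumerate}
\item $s_\la\, s_\mu=s_{\la^*}s_{\mu^*}$,
\item \eqref{eq:hook} is an equality,
\item either $\mu/\la$ is a horizontal strip, or $\la/\mu$ is a vertical strip.
\end{enumerate}
\end{thm}

Here a strip is allowed to be empty. Both results are proved in Section~\ref{s:eq}.

\subsection{Prior work}\label{ss:prior}
The paper \cite{FFLP05} contains two Schur positivity conjectures. The one about sorting the rows of two partitions was proved in \cite{LPP07}. The closest earlier work on Conjecture~\ref{conj:FFLP} that we know of is by Bergeron--Biagioli--Rosas \cite{BBR06}. They proved it for several infinite families, and reduced the case of each bounded height to a finite computation. To our knowledge, the support version was open already for straight shapes.

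For rearrangements which preserve $\la+\mu$, support containment was proved by Dobrovolska--Pylyavskyy \cite{DP07} using Horn's inequalities. This was almost twenty years before Speyer \cite{Spe26} obtained the multiplicities. Theorem~\ref{t:supp} plays the role of \cite{DP07} for the $*$-operation, although the proof is different. Le and Nguyen \cite{LN26} recently extended Speyer's theorem to skew shapes.

We use two outside tools. Theorem~\ref{t:supp} relies on Schofield's theory of general representations of quivers \cite{Sch92}. Applying this theory to Littlewood--Richardson coefficients is an idea of Derksen--Weyman \cite{DW00} and Crawley-Boevey--Geiss \cite{CG02}, see also Belkale's geometric proof of Horn's conjecture \cite{Bel06}. Theorems~\ref{t:ties} and~\ref{t:mult} rely on Speyer's theorem. What we add is the rearrangement lemma (Lemma~\ref{l:rearr}), and two ways to factor the $*$-operation into moves to which Speyer's theorem applies.

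\subsection{Why the support version holds}\label{ss:why}
The boundary of a Young diagram is a lattice path, which we record by its row coordinate and its column coordinate as functions of time. If two paths are run simultaneously, the $*$-operation keeps their row coordinates and exchanges their column coordinates (Lemma~\ref{l:paths}).

In the language of quivers, the row coordinates are dimensions of a subrepresentation $V$, and the column coordinates are dimensions of the quotient $Q$. A Littlewood--Richardson coefficient is positive exactly when $\Ext^1(V,Q)=0$ in general. The $*$-operation thus twists $Q$ by a symmetry of the quiver and leaves $V$ alone.

By Schofield's formula, a nonzero $\Ext^1$ after the twist is detected by the kernel and the cokernel of a general homomorphism. The key observation is that this kernel and this cokernel have nearly the same antisymmetric part. Undoing the twist on the cokernel changes the Euler form by a sum of terms $\frac12m(m\pm1)$ with $m\in\zz$. All such terms are nonnegative, so $\Ext^1$ was nonzero before the twist as well.

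\subsection{Paper structure}
Section~\ref{s:def} contains notation and the results we quote. Section~\ref{s:star} collects properties of the $*$-operation. The rearrangement lemma is proved in Section~\ref{s:rearr} and applied in Section~\ref{s:supp}. Sections~\ref{s:mult} and~\ref{s:eq} treat multiplicities and equality conditions, and are independent of Sections~\ref{s:rearr} and~\ref{s:supp}. Section~\ref{s:fin} has final remarks.

\section{Definitions and notation}\label{s:def}

\subsection{Partitions and Schur functions}
Partitions are padded with infinitely many zeros. We write $\la\vee\mu$ and $\la\wedge\mu$ for the partwise maximum and minimum, and $\la\pm j$ for the sequence obtained by adding $\pm j$ to every part. For $\la$ inside the $p\times q$ rectangle, its \defn{complement} is given by $\la^\vee_k:=q-\la_{p+1-k}$, for $1\le k\le p$. We set $s_{\la/\al}:=0$ unless $\al\subseteq\la$. For background on symmetric functions, see \cite[Ch.~7]{Sta99}.

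\begin{thm}[{Speyer \cite[Cor.~1]{Spe26}}]\label{t:Speyer}
Let $\la,\mu,\widetilde\la,\widetilde\mu$ be partitions with $\la+\mu=\widetilde\la+\widetilde\mu$. Suppose that for all $i,k$, the number $\widetilde\la_i$ lies weakly between $\la_i$ and $\mu_i$, and the number $\widetilde\la_i-\widetilde\la_k$ lies weakly between $\la_i-\la_k$ and $\mu_i-\mu_k$. Then $s_\la s_\mu\les s_{\widetilde\la}\,s_{\widetilde\mu}$.
\end{thm}

We also use a special case of Rajan's theorem \cite{Raj04}, in the form stated in \cite[Thm~2.1]{CP26}: if $s_\la s_\mu=s_\al s_\be$, then $\{\la,\mu\}=\{\al,\be\}$ as multisets.

\subsection{Quivers}\label{ss:quivers}
Let $\Gamma$ be a finite quiver without oriented cycles. All representations are over~$\cc$, and $\Rep(\ba)$ denotes the vector space of representations with dimension vector~$\ba$. The \defn{Euler form} is
\[
\<\ba,\bb\>\ :=\ \sum_v a_v\,b_v\ -\ \sum_{v\to w}a_v\,b_w\,.
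\]
For $V\in\Rep(\ba)$ and $Q\in\Rep(\bb)$, we have
\begin{equation}\label{eq:Euler}
\<\ba,\bb\>\ =\ \dim\Hom(V,Q)-\dim\Ext^1(V,Q).
\end{equation}
Both dimensions on the right take their minimal values on a dense open subset of $\Rep(\ba)\times\Rep(\bb)$. These values are denoted $\hom(\ba,\bb)$ and $\ext(\ba,\bb)$. Since $\Ext^2$ vanishes identically, we have:
\begin{equation}\label{eq:hered}
\Ext^1(V,Q)=0\quad\Longrightarrow\quad\Ext^1(V_0,Q_0)=0
\end{equation}
for every subrepresentation $V_0$ of $V$ and every quotient $Q_0$ of~$Q$.

\begin{thm}[{Schofield \cite[Thm~3.3]{Sch92}}]\label{t:Schofield}
A general representation of dimension $\ba+\bb$ has a subrepresentation of dimension $\ba$ if and only if $\ext(\ba,\bb)=0$.
\end{thm}

\subsection{Schubert calculus}\label{ss:Schubert}
Let $n=p+q$, and let $F_\bullet$ be a complete flag in an $n$-dimensional space~$E$. For $\ka$ inside the $p\times q$ rectangle, the \defn{Schubert variety} is
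\[
\Omega_\ka(F_\bullet)\ :=\ \big\{V\in\Gr(p,E):\ \dim\big(V\cap F_{q+k-\ka_k}\big)\ge k\ \text{ for all }\ 1\le k\le p\big\}.
\]
Its class $\sigma_\ka$ is the Schur polynomial $s_\ka$ in the Chern roots of the dual tautological bundle, and $\int\sigma_\al\,\sigma_\ka\,\sigma_{\la^\vee}=c^\la_{\al,\ka}$, see \cite[$\S$9.4]{Ful97}. By Kleiman's theorem \cite{Kle74}, a general translate of a Schubert variety meets a given subvariety of complementary dimension transversally.

\section{The $*$-operation}\label{s:star}

\subsection{Setup}
For a pair $(\la,\mu)$, we use the following notation throughout the paper:
\[
x_k:=\la_k-k,\qquad y_l:=\mu_l-l,\qquad L_k:=\#\{l:y_l\ge x_k\},\qquad K_l:=\#\{k:x_k>y_l\}.
\]
The sequences $(x_k)$ and $(y_l)$ are strictly decreasing, and \eqref{eq:star} reads
\begin{equation}\label{eq:star2}
\la^*_k=x_k+L_k\,,\qquad\mu^*_l=y_l+1+K_l\,.
\end{equation}
The facts in the next lemma are known \cite{FFLP05,BBR06}.

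\begin{lemma}\label{l:basic}
The sequences $\la^*,\mu^*$ are partitions with $|\la^*|+|\mu^*|=|\la|+|\mu|$, and we have $(\mu',\la')^*=\big((\la^*)',(\mu^*)'\big)$. If $\la$ and $\mu$ fit in the $p\times q$ rectangle, then so do $\la^*$ and $\mu^*$, and $|\la^*_k-\la_k|\le p$, \ $|\mu_k^*-\mu_k|\le p$ for all~$k$.
\end{lemma}

\begin{proof}
Let $X:=\{x_k\}$ and $Y:=\{y_l\}$. For every $x\in\zz$, the number of integers $h<x$ outside of $Y$ equals $x+\#\{l:y_l\ge x\}$, and similarly for~$X$. Therefore,
\[
\la^*_k=\#\{h\notin Y:\ h<x_k\},\qquad\mu^*_l=\#\{h\notin X:\ h\le y_l\}.
\]
Hence both are partitions. The columns of $\la^*$ have lengths $\#\{x\in X:x>h\}$ for $h\notin Y$, and the columns of $\mu^*$ have lengths $\#\{y\in Y:y\ge h\}$ for $h\notin X$. Conjugation replaces $X$ by $\{-1-h:h\notin X\}$, and similarly for $Y$. This gives the formula for $(\mu',\la')^*$.

Next, both $\sum_k(k-L_k)=|\la|-|\la^*|$ and $\sum_l(K_l+1-l)=|\mu^*|-|\mu|$ are equal to
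\[
\#\{(k,l):k\ge l,\ x_k>y_l\}\ -\ \#\{(k,l):k<l,\ x_k\le y_l\}.
\]
Finally, suppose that $\la,\mu$ fit in the rectangle. For $k>p$ we have $L_k=k$ and $K_k=k-1$, so $\la_k^*=\mu_k^*=0$. For $k\le p$ we have $0\le L_k,K_k\le p$, which gives the last two bounds. The bound on the number of columns follows by conjugation.
\end{proof}

\subsection{Lattice paths}
Let $n=p+q$. For $\ka$ inside the $p\times q$ rectangle, let $t_k(\ka):=q+k-\ka_k$, for $1\le k\le p$. Define the \defn{row function} and the \defn{column function}
\[
r_\ka(t):=\#\{k\le p:\ t_k(\ka)\le t\},\qquad c_\ka(t):=t-r_\ka(t),\qquad0\le t\le n,
\]
and the \defn{delayed column function} $\bar c_\ka(t):=c_\ka(t-1)$, for $1\le t\le n$. At each step, exactly one of $r_\ka$ and $c_\ka$ increases by one.

For a nondecreasing function $b:\{1,\ldots,n\}\to\{0,\ldots,q\}$, let $[\ka\,|\,b]$ denote the partition with parts $q-b\big(t_k(\ka)\big)$, for $1\le k\le p$.

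\begin{lemma}[{\defn{Exchange of column functions}}]\label{l:paths}
Let $\la,\mu$ be inside the $p\times q$ rectangle. Then $[\la\,|\,c_\la]=[\la\,|\,\bar c_\la]=\la$, and
\[
[\la\,|\,c_\mu]=\la^*,\qquad[\mu\,|\,\bar c_\la]=\mu^*,\qquad
[\la^\vee\,|\,\bar c_{\mu^\vee}]=(\la^*)^\vee,\qquad[\mu^\vee\,|\,c_{\la^\vee}]=(\mu^*)^\vee.
\]
\end{lemma}

\begin{proof}
We have $t_k(\la)=q-x_k$ and $t_l(\mu)=q-y_l$. At time $t_k(\la)$, the function $c_\la$ does not increase and equals $q-\la_k$. This proves the first claim. Further,
\[
c_\mu\big(t_k(\la)\big)=q-x_k-L_k=q-\la_k^*\,,\qquad
\bar c_\la\big(t_l(\mu)\big)=q-y_l-1-K_l=q-\mu_l^*\,.
\]
Taking complements reverses time: $t_{p+1-k}(\ka^\vee)=n+1-t_k(\ka)$ and $c_{\ka^\vee}(t)=q-c_\ka(n-t)$. Thus
\[
\bar c_{\mu^\vee}(n+1-t)=q-c_\mu(t),\qquad c_{\la^\vee}(n+1-t)=q-\bar c_\la(t).
\]
Substituting $t=t_k(\la)$ and $t=t_l(\mu)$, respectively, gives the last two formulas.
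\end{proof}

\subsection{Comparing two rows}

\begin{lemma}\label{l:rows}
Let $k,l\ge1$ and $j:=k-l$. Then:
\begin{equation}\label{eq:equiv}
x_k>y_l\quad\Longleftrightarrow\quad\la^*_k\le\la_k-j-1\quad\Longleftrightarrow\quad\mu^*_l\ge\mu_l+j+1.
\end{equation}
If $x_k>y_l$, then $\la^*_k\ge\mu_l$ and $\la_k\ge\mu^*_l$. If $x_k\le y_l$, then $\la^*_k\le\mu_l$ and $\la_k\le\mu^*_l$.
\end{lemma}

\begin{proof}
The three conditions in \eqref{eq:equiv} say that $x_k>y_l$, that $L_k\le l-1$, and that $K_l\ge k$. These are equivalent by definition.

Let $x_k>y_l$. Then $K_l-k$ and $l-1-L_k$ are the numbers of elements of $X$ and of $Y$, respectively, in the open interval $(y_l,x_k)$. Each is at most $x_k-y_l-1$. By \eqref{eq:star2}, this gives $\mu_l^*\le\la_k$ and $\la_k^*\ge\mu_l$.

Let $x_k\le y_l$. Then $k-1-K_l=|X\cap(x_k,y_l]|$ and $L_k-l=|Y\cap[x_k,y_l)|$. Each is at most $y_l-x_k$, which gives $\mu^*_l\ge\la_k$ and $\la^*_k\le\mu_l$.
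\end{proof}

Note that \eqref{eq:star2} also gives
\begin{equation}\label{eq:top}
\la^*_k\ge\la_k-k,\qquad\mu^*_l\ge\mu_l-l+1.
\end{equation}
The next lemma is the only place where ties matter.

\begin{lemma}\label{l:noties}
Suppose that $(\la,\mu)$ has no ties.
\begin{enumerate}
\item If $x_k>y_l$, then $\mu^*_l-\la^*_k\le\max\{k-l+1,\,0\}$.
\item If $x_k\le y_l$ and $k<l$, then $\mu^*_l-\la^*_k\ge k-l+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $A:=K_l-k$ and $B:=l-1-L_k$ be the two counts from the previous proof. By \eqref{eq:star2},
\[
\mu^*_l-\la^*_k\ =\ (k-l+1)+A+B-(x_k-y_l-1).
\]
The quantity $A+B-(x_k-y_l-1)$ is at most the number of coincidences $x_{k'}=y_{l'}$ in the interval $(y_l,x_k)$. Such a coincidence has $k'>k$ and $l'<l$, and also $k'=l'$ since there are no ties. So there are at most $\max\{l-k-1,0\}$ of them, and (i) follows.

(ii) Let $A:=k-1-K_l$ and $B:=L_k-l$. By \eqref{eq:star2},
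\[
\mu^*_l-\la^*_k\ =\ (k-l)+(y_l-x_k)-A-B.
\]
There are no ties, so $x_{k'}\ne y_{l'}$ for all $k'\le k<l\le l'$. Hence $x_k<y_l$, and the $A+B$ counted elements are distinct integers in the open interval $(x_k,y_l)$. Thus $A+B\le y_l-x_k-1$.
\end{proof}

\section{Rearrangement lemma}\label{s:rearr}

\subsection{Setup}
Let $\Gamma$ be a finite quiver without oriented cycles, and let $\tau$ be an automorphism of $\Gamma$ with $\tau^2=1$. It acts on integer vectors, $\ba\mapsto\ba^\tau$, and on representations, $V\mapsto V^\tau$. The Euler form is $\tau$-invariant. An integer vector $\bz$ is called \defn{antisymmetric} if $\bz^\tau=-\bz$.

\begin{lemma}[{\defn{Rearrangement lemma}}]\label{l:rearr}
Let $\ba,\bb$ be dimension vectors, and let $\bee:=(\ba+\bb)^\tau-(\ba+\bb)$. Suppose that
\begin{equation}\label{eq:pos}
\<\bz,\,\bz+\bee\>\ \ge\ 0\qquad\text{for all antisymmetric integer vectors }\ \bz.
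\end{equation}
Then $\ext(\ba,\bb)=0$ implies $\ext(\ba,\bb^\tau)=0$.
\end{lemma}

For example, \eqref{eq:pos} holds when $\ba+\bb$ is $\tau$-invariant and the Euler form is nonnegative on antisymmetric vectors. In our application, $\ba+\bb$ is invariant only up to a rounding error, and it is essential that $\bz$ has integer entries.

\subsection{Schofield's formula}
The following is due to Schofield \cite[$\S$5]{Sch92}. We include the short proof in order to have the exact form that we need. The \defn{rank} of a homomorphism is the dimension vector of its image.

\begin{lemma}\label{l:formula}
For all dimension vectors $\ba,\bb$, there is a dimension vector $\bg$ such that
\[
\ext(\ba,\bb)\ =\ -\,\<\ba-\bg,\,\bb-\bg\>,
\]
and such that every pair $(V,Q)$ in a dense open subset of $\Rep(\ba)\times\Rep(\bb)$ admits a homomorphism $V\to Q$ of rank~$\bg$.
\end{lemma}

\begin{proof}
Let $U$ be the dense open set on which $\dim\Hom(V,Q)=\hom(\ba,\bb)$. The spaces $\Hom(V,Q)$ form a vector bundle over~$U$. Let $\bg$ be the rank of a general point of its total space. The points of rank $\bg$ form a dense open subset of the total space, and its image in $U$ is open and dense.

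Now let $Z$ be the variety of all triples $(V,Q,\varphi)$, where $\varphi:V\to Q$ is a homomorphism of rank~$\bg$. The tuples of linear maps $(\varphi_v)$ with ranks $g_v$ form an irreducible variety of dimension $\sum_v\big[a_vb_v-(a_v-g_v)(b_v-g_v)\big]$. Fix such a tuple. For an arrow $v\to w$, the linear map $(f,f')\mapsto\varphi_wf-f'\varphi_v$ has as its image the space of maps $V_v\to Q_w$ which send $\ker\varphi_v$ into the image of~$\varphi_w$. So this arrow imposes $a_vb_w-(a_v-g_v)(b_w-g_w)$ independent linear conditions on $(V,Q)$. Hence $Z$ is a vector bundle over an irreducible variety, and
\[
\dim Z\ =\ \dim\Rep(\ba)+\dim\Rep(\bb)+\<\ba,\bb\>-\<\ba-\bg,\bb-\bg\>.
\]
The part of $Z$ over $U$ is a nonempty open subset of dimension $\dim U+\hom(\ba,\bb)$. Therefore, $\hom(\ba,\bb)=\<\ba,\bb\>-\<\ba-\bg,\bb-\bg\>$. It remains to apply \eqref{eq:Euler}.
\end{proof}

\subsection{Proof of Lemma~\ref{l:rearr}}
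Let $\bg$ be given by Lemma~\ref{l:formula} for the pair $(\ba,\bb^\tau)$, so that
\begin{equation}\label{eq:R1}
\ext(\ba,\bb^\tau)\ =\ -\,\<\ba-\bg,\,\bb^\tau-\bg\>.
\end{equation}
Two dense open sets intersect. So we can choose $V\in\Rep(\ba)$ and $Q\in\Rep(\bb)$ such that $\Ext^1(V,Q)=0$, and such that there is a homomorphism $\varphi:V\to Q^\tau$ of rank~$\bg$.

Let $V_0:=\ker\varphi$ and $Q_0:=(\coker\varphi)^\tau$. Then $V_0$ is a subrepresentation of $V$ of dimension $\ba-\bg$, and $Q_0$ is a quotient of $Q$ of dimension $\bb-\bg^\tau$. By \eqref{eq:hered} and \eqref{eq:Euler}, we have
\begin{equation}\label{eq:R2}
\<\ba-\bg,\,\bb-\bg^\tau\>\ =\ \dim\Hom(V_0,Q_0)\ \ge\ 0.
\end{equation}

We now compare \eqref{eq:R1} with \eqref{eq:R2}. Let $\bz:=(\ba-\bg)-(\ba-\bg)^\tau$, and observe that
\[
(\bb^\tau-\bg)-(\bb-\bg^\tau)\ =\ \bz+\bee.
\]
This vector is antisymmetric, so $\<(\ba-\bg)^\tau,\bz+\bee\>=-\<\ba-\bg,\bz+\bee\>$. Therefore,
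\[
\<\ba-\bg,\,\bb^\tau-\bg\>-\<\ba-\bg,\,\bb-\bg^\tau\>\ =\ \<\ba-\bg,\,\bz+\bee\>\ =\ \tfrac12\<\bz,\,\bz+\bee\>\ \ge\ 0.
\]
Together with \eqref{eq:R1} and \eqref{eq:R2}, this gives $\ext(\ba,\bb^\tau)\le0$. \qed

\section{Proof of Theorem~\ref{t:supp}}\label{s:supp}

\subsection{Setup}
Fix $\nu\in\supp(s_{\la/\al}s_{\mu/\be})$. Choose $p,q\ge1$ such that $\la,\mu,\nu$ fit in the $p\times q$ rectangle, and let $n:=p+q$.

Let $\Gamma$ be the following quiver. It has three special vertices $v_0,v_1,v_2$, and arrows $v_1\to v_0\leftarrow v_2$. To each of $v_1$ and $v_2$ we attach two directed paths $1\to2\to\cdots\to n\to v_i$, called its \defn{inner arm} and its \defn{outer arm}. To $v_0$ we attach one directed path $1\to2\to\cdots\to2n-1\to v_0$. The vertex $v_i$ together with its two arms is called the $i$-th \defn{branch}. The involution $\tau$ exchanges the two branches and fixes everything else.

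Define dimension vectors $\ba$ and $\bb$ as follows. At $v_1$ and $v_2$ their values are $p$ and $q$, respectively. At $v_0$ their values are $2p$ and $2q$. On the arm of $v_0$ they are the functions $r_\nu$ and $c_\nu$, computed in the $2p\times2q$ rectangle. On the other four arms they are given by the table:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc|cc}
&\text{inner arm of }v_1&\text{outer arm of }v_1&\text{inner arm of }v_2&\text{outer arm of }v_2\\ \hline
\ba&r_\al&r_{\la^\vee}&r_\be&r_{\mu^\vee}\\
\bb&\bar c_\al&c_{\la^\vee}&c_\be&\bar c_{\mu^\vee}\\ \hline
\bb^\tau&c_\be&\bar c_{\mu^\vee}&\bar c_\al&c_{\la^\vee}
\end{array}
\]

\subsection{From Schur functions to quivers}

\begin{lemma}\label{l:dict}
We have:
\begin{align*}
\ext(\ba,\bb)=0\quad&\Longleftrightarrow\quad\nu\in\supp\big(s_{\la/\al}\,s_{\mu/\be}\big),\\
\ext(\ba,\bb^\tau)=0\quad&\Longleftrightarrow\quad\nu\in\supp\big(s_{\la^*/\al^*}\,s_{\mu^*/\be^*}\big).
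\end{align*}
\end{lemma}

\begin{proof}
Consider a general representation of dimension $\ba+\bb$. Denote its spaces at $v_0,v_1,v_2$ by $E_0,E_1,E_2$. The two arrows into $v_0$ identify $E_0$ with $E_1\oplus E_2$. Dimensions are nondecreasing along each arm, so each arm gives a general partial flag, possibly with repetitions. We refine these to general complete flags. A subrepresentation of dimension $\ba$ has $p$-dimensional subspaces $V_i\subseteq E_i$ at $v_1$ and $v_2$, and it must have the subspace $V_1\oplus V_2$ at~$v_0$.

Consider an arm of $v_i$ on which $\ba$ and $\bb$ are the functions $r_\ka$ and~$b$. Let $G_1\subseteq\cdots\subseteq G_n\subseteq E_i$ be its spaces, so that $\dim G_t=r_\ka(t)+b(t)$. The subspace $V_i$ extends to a subrepresentation along this arm if and only if $\dim(V_i\cap G_t)\ge r_\ka(t)$ for all~$t$. Indeed, one can then choose nested subspaces for $t=1,2,\ldots$ in turn. It suffices to impose this condition at the times $t=t_k(\ka)$. There it says that $V_i$ meets a space of dimension $k+b(t_k(\ka))$ in dimension at least~$k$. In other words, $V_i$ lies in the Schubert variety indexed by $[\ka\,|\,b]$. The arm of $v_0$ is treated in the same way.

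By Lemma~\ref{l:paths} and Theorem~\ref{t:Schofield}, we conclude that $\ext(\ba,\bb)=0$ if and only if, for five general flags, there exist
\begin{equation}\label{eq:problem}
V_1\in\Omega_\al\cap\Omega_{\la^\vee},\quad V_2\in\Omega_\be\cap\Omega_{\mu^\vee}\quad\text{such that}\quad V_1\oplus V_2\in\Omega_\nu\,.
\end{equation}
We have $|\nu|=|\la|-|\al|+|\mu|-|\be|$. By Kleiman's theorem, the number of solutions of \eqref{eq:problem} is an intersection number on $\Gr(p,E_1)\times\Gr(p,E_2)$. The tautological bundle pulls back to a direct sum under $(V_1,V_2)\mapsto V_1\oplus V_2$, so $\sigma_\nu$ pulls back to $\sum c^\nu_{\ka,\omega}\,\sigma_\ka\otimes\sigma_\omega$. The number of solutions is therefore
\[
\sum_{\ka,\,\omega}c^\nu_{\ka,\omega}\ c^\la_{\al,\ka}\ c^\mu_{\be,\omega}\ =\ \big\<s_{\la/\al}\,s_{\mu/\be}\,,\ s_\nu\big\>.
\]
This proves the first equivalence.

For $\bb^\tau$, Lemma~\ref{l:paths} shows that the four arms give the partitions $\al^*$, $(\la^*)^\vee$, $\be^*$ and $(\mu^*)^\vee$, in the order of the table. By Lemma~\ref{l:basic}, we have $|\nu|=|\la^*|-|\al^*|+|\mu^*|-|\be^*|$. The same argument proves the second equivalence.
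\end{proof}

\subsection{Positivity of the Euler form}

\begin{lemma}\label{l:square}
The vectors $\ba$ and $\bb$ satisfy \eqref{eq:pos}.
\end{lemma}

\begin{proof}
An antisymmetric vector vanishes at $v_0$ and on its arm, and is determined by its values on the first branch. For two antisymmetric vectors $\bz$ and $\bz'$, the two branches contribute equally to $\<\bz,\bz'\>$, and the arrows into $v_0$ contribute zero.

Let $z_*$ be the value of $\bz$ at $v_1$. Along either arm of $v_1$, denote the values of $\bz$ by $z_1,\ldots,z_n$. Set $z_0:=0$, \ $z_{n+1}:=z_*$, and $d_t:=z_t-z_{t-1}$ for $1\le t\le n+1$. Use the same notation for $\bz'$. This arm contributes
\[
\sum_{t=1}^nz_t\,(z'_t-z'_{t+1})\ =\ \sum_{t=1}^{n+1}z'_t\,d_t\ -\ z_*z'_*
\]
to the Euler form, and the vertex $v_1$ contributes $z_*z'_*$. Therefore,
\begin{equation}\label{eq:branch}
\tfrac12\<\bz,\bz'\>\ =\ \sum_{\rm inner}z'_t\,d_t\ +\ \sum_{\rm outer}z'_t\,d_t\ -\ z_*z'_*\,.
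\end{equation}

Now take $\bz'=\bz+\bee$. Since $r_\ka(t)+c_\ka(t)=t$, the table shows that on the first branch we have $e_*=0$, and
\begin{align*}
e_t&=c_\al(t)-c_\al(t-1)\in\{0,1\}&&\text{on the inner arm},\\
e_t&=c_{\mu^\vee}(t-1)-c_{\mu^\vee}(t)\in\{0,-1\}&&\text{on the outer arm},
\end{align*}
for $1\le t\le n$. On each arm, $\sum z_td_t=\frac12z_*^2+\frac12\sum d_t^2$ and $\sum d_t=z_*$. Substitute the first identity into \eqref{eq:branch}. Then use the second identity to subtract $\frac12z_*$ from the inner sum and add it to the outer sum. We obtain:
\[
\<\bz,\,\bz+\bee\>\ =\ \sum_{\rm inner}d_t\,(d_t+2e_t-1)\ +\ \sum_{\rm outer}d_t\,(d_t+2e_t+1).
\]
Every term has the form $d\,(d\pm1)$ with $d\in\zz$, and is thus nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:supp}]
By the choice of $\nu$ and Lemma~\ref{l:dict}, we have $\ext(\ba,\bb)=0$. Lemmas~\ref{l:square} and~\ref{l:rearr} give $\ext(\ba,\bb^\tau)=0$. Applying Lemma~\ref{l:dict} again, we get $\nu\in\supp(s_{\la^*/\al^*}s_{\mu^*/\be^*})$. For straight shapes, take $\al=\be=\varnothing$.
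\end{proof}

\section{Multiplicities}\label{s:mult}

\subsection{Setup}
We need the following consequence of Speyer's theorem. It compares the rows of two partitions after a vertical shift, and is close in spirit to the skew inequalities in \cite{LPP07,LN26}.

\begin{lemma}[{\defn{Shift lemma}}]\label{l:shift}
Let $\ka,\omega$ be partitions, and let $j\ge0$ and $u\ge1$ be integers. For every $l\ge1$ such that $\ka_{l+j}-\omega_l\ge u$, move one square from row $l+j$ of $\ka$ to row $l$ of~$\omega$. Then the results $\widetilde\ka$ and $\widetilde\omega$ are partitions, and $s_\ka s_\omega\les s_{\widetilde\ka}\,s_{\widetilde\omega}$.
\end{lemma}

\begin{proof}
Let $R:=|\ka|+|\omega|$, and let $\omega^+:=(R^j,\omega)$ be obtained by adding $j$ rows of length $R$ on top of~$\omega$. Let $\delta:=\ka-\omega^+$, and let $\eta_i:=1$ if $\delta_i\ge u$, and $\eta_i:=0$ otherwise. The first $j$ entries of $\eta$ are zero. Thus $\widetilde\ka=\ka-\eta$ and $\omega^++\eta=(R^j,\widetilde\omega)$.

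If $\eta_i=1$, then $\ka_i>\omega^+_i$. If $\eta_i=1$ and $\eta_k=0$, then $\delta_i>\delta_k$, i.e., $\ka_i-\ka_k>\omega^+_i-\omega^+_k$. So the betweenness conditions of Theorem~\ref{t:Speyer} hold for $\ka,\omega^+$ and $\ka-\eta$. They imply that $\ka-\eta$ and $\omega^++\eta$ are partitions. Hence $s_\ka\,s_{(R^j,\omega)}\les s_{\widetilde\ka}\,s_{(R^j,\widetilde\omega)}$.

Now compare the coefficients of $s_{(R^j,\nu)}$, where $|\nu|=R$. Since $s_{(R^j,\nu)/(R^j,\omega)}=s_{\nu/\omega}$, the coefficient on the left is $c^\nu_{\ka,\omega}$. Similarly, the coefficient on the right is $c^\nu_{\widetilde\ka,\widetilde\omega}$.
\end{proof}

For the rest of this section, $\la$ and $\mu$ have at most $\ell$ parts. Let us call a pair $(k,l)$ \defn{active} if either $k\ge l$ and $x_k>y_l$, or $k<l$ and $x_k\le y_l$. The $*$-operation moves one square between row $k$ of $\la$ and row $l$ of $\mu$ for each active pair. In both proofs below we group these moves by the value of $k-l$, but we perform them in different orders.

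\subsection{Proof of Theorem~\ref{t:mult}}
We claim that for all $j\in\zz$,
\begin{equation}\label{eq:step}
s_{\la^{(j)}}\cdot s_{\mu^{(j+1)}}\ \les\ s_{\la^{(j+1)}}\cdot s_{\mu^{(j)}}\,.
\end{equation}
We match row $k$ with row $l$ whenever $k-l=j$.

\smallskip\noindent
\textbf{Case 1: $j\ge0$.} Here $\la^{(j)}=(\la-j)\vee\la^*$ and $\mu^{(j)}=(\mu^*-j)\vee\mu$. By \eqref{eq:equiv} and \eqref{eq:top}, the pair on the right of \eqref{eq:step} is obtained from the pair on the left by moving one square from row $k$ of $\la^{(j)}$ to row $l$ of $\mu^{(j+1)}$, for every active $(k,l)$. By Lemma~\ref{l:rows}, we have
\[
\la^{(j)}_k-\mu^{(j+1)}_l\ =\
\begin{cases}
\la_k-\mu_l^*+1\ \ge\ 1&\text{if $(k,l)$ is active},\\
\la^*_k-\mu_l\ \le\ 0&\text{otherwise}.
\end{cases}
\]
So \eqref{eq:step} follows from Lemma~\ref{l:shift} with $u=1$.

\smallskip\noindent
\textbf{Case 2: $j<0$.} Here $\la^{(i)}=\la\vee(\la^*+i)$ and $\mu^{(i)}=\mu^*\vee(\mu+i)$, for both $i=j$ and $i=j+1$. By \eqref{eq:equiv} and \eqref{eq:top}, one square now moves from row $l$ of $\mu^{(j+1)}$ to row $k$ of $\la^{(j)}$, for every active $(k,l)$. By Lemma~\ref{l:rows}, we have
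\[
\mu^{(j+1)}_l-\la^{(j)}_k\ =\
\begin{cases}
\mu_l-\la_k^*+1\ \ge\ 1&\text{if $(k,l)$ is active},\\
\mu^*_l-\la_k\ \le\ 0&\text{otherwise}.
\end{cases}
\]
So \eqref{eq:step} follows from Lemma~\ref{l:shift} with $\ka=\mu^{(j+1)}$, \ $\omega=\la^{(j)}$, shift $-j$ and $u=1$.

\smallskip
By Lemma~\ref{l:basic}, we have $(\la^{(-\ell)},\mu^{(-\ell)})=(\la,\mu^*)$ and $(\la^{(\ell)},\mu^{(\ell)})=(\la^*,\mu)$. Schur positive inequalities between Schur positive functions can be multiplied. The product of \eqref{eq:step} over $-\ell\le j<\ell$ is $P\,s_\la s_\mu\les P\,s_{\la^*}s_{\mu^*}$. \qed

\subsection{Proof of Theorem~\ref{t:ties}}
By Lemma~\ref{l:basic}, conjugating all shapes turns \eqref{eq:FFLP} for $(\la,\mu)$ into \eqref{eq:FFLP} for $(\mu',\la')$. Having no ties does not depend on the order of the pair. So we may assume that $(\la,\mu)$ has no ties. We go from $(\la,\mu)$ to $(\la^*,\mu^*)$ in two stages, by a sequence of applications of Lemma~\ref{l:shift}.

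\smallskip\noindent
\textbf{Stage 1.} For $0\le j\le\ell$, let
\[
\ka^j:=\la\wedge(\la^*+j),\qquad\omega^j:=\mu\vee(\mu^*-j).
\]
Then $(\ka^\ell,\omega^\ell)=(\la,\mu)$ and $(\ka^0,\omega^0)=(\la\wedge\la^*,\,\mu\vee\mu^*)$. Fix $0\le j<\ell$, and match the rows with $k-l=j$. By \eqref{eq:equiv} and \eqref{eq:top}, the pair $(\ka^j,\omega^j)$ is obtained from $(\ka^{j+1},\omega^{j+1})$ by moving one square from row $k$ of $\ka^{j+1}$ to row $l$ of $\omega^{j+1}$, for every active $(k,l)$.

If $(k,l)$ is active, then Lemma~\ref{l:noties}(i) gives
\[
\ka^{j+1}_k-\omega^{j+1}_l\ =\ \la^*_k-\mu^*_l+2j+2\ \ge\ j+1.
\]
Otherwise, $\ka^{j+1}_k-\omega^{j+1}_l=\la_k-\mu_l=x_k-y_l+j\le j$. Lemma~\ref{l:shift} with $u=j+1$ gives $s_{\ka^{j+1}}s_{\omega^{j+1}}\les s_{\ka^j}s_{\omega^j}$.

\smallskip\noindent
\textbf{Stage 2.} For $0\le m\le\ell$, let
\[
\phi^m:=\ka^0\vee(\la^*-m),\qquad\psi^m:=\omega^0\wedge(\mu^*+m).
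\]
Then $(\phi^\ell,\psi^\ell)=(\ka^0,\omega^0)$ and $(\phi^0,\psi^0)=(\la^*,\mu^*)$. Fix $1\le m\le\ell$, and match the rows with $l-k=m$. By \eqref{eq:equiv} and \eqref{eq:top}, the pair $(\phi^{m-1},\psi^{m-1})$ is obtained from $(\phi^m,\psi^m)$ by moving one square from row $l$ of $\psi^m$ to row $k$ of $\phi^m$, for every active $(k,l)$.

If $(k,l)$ is active, then Lemma~\ref{l:noties}(ii) gives
\[
\psi^m_l-\phi^m_k\ =\ \mu^*_l-\la^*_k+2m\ \ge\ m+1.
\]
Otherwise, we have $x_k>y_l$, and $\psi^m_l-\phi^m_k=\omega^0_l-\ka^0_k$ is the largest of the four numbers
\[
\mu_l-\la_k\,,\qquad\mu_l-\la^*_k\,,\qquad\mu^*_l-\la_k\,,\qquad\mu^*_l-\la^*_k\,.
\]
The first equals $y_l-x_k+m\le m-1$. The other three are at most zero, by Lemmas~\ref{l:rows} and~\ref{l:noties}(i). Lemma~\ref{l:shift} with $\ka=\psi^m$, \ $\omega=\phi^m$, shift $m$ and $u=m$ gives $s_{\phi^m}s_{\psi^m}\les s_{\phi^{m-1}}s_{\psi^{m-1}}$.

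\smallskip
Concatenating the inequalities from both stages proves \eqref{eq:FFLP}. \qed

\begin{proof}[Proof of Corollary~\ref{c:generic}]
A tie is an equation $\la_k-\mu_l=k-l\ne0$. If $k>l$, then $\la_k>0$, so $l<k\le\ell$. Similarly, if $l>k$, then $k<l\le\ell$. Thus a pair with a tie lies on one of fewer than $\ell^2$ hyperplanes in $\rr^{2\ell}$. These contain $O(M^{2\ell-1})$ of the $\Theta(M^{2\ell})$ pairs with parts at most $M$, which proves~(i). For (ii), note that $0<|k-l|<\ell\le N$, so $k-l$ is not divisible by~$N$.
\end{proof}

\section{Evaluations and equality conditions}\label{s:eq}

\subsection{Proof of Corollary~\ref{c:eval}}
Let $F:=s_{\la^*}s_{\mu^*}-s_\la s_\mu$. By Theorem~\ref{t:mult}, the product $PF$ is Schur positive. Append $\ell$ new variables equal to $\ve>0$ to the vector~$z$. All Schur functions in $P$ have at most $\ell$ rows, so $P$ is strictly positive at this point. Hence $F$ is nonnegative there. Letting $\ve\to0$ gives \eqref{eq:eval}.

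The \defn{exponential specialization} is a ring homomorphism which sends $s_\ka$ to $\mathrm f(\ka)>0$, see \cite[Ch.~7]{Sta99}. Applying it to $PF$ gives \eqref{eq:hook}. \qed

\subsection{Proof of Theorem~\ref{t:eq}}
Clearly, (i) implies (ii). Conversely, if (ii) holds, then the Schur positive function $PF$ has zero exponential specialization. Hence $PF=0$, and so $F=0$. By Rajan's theorem, (i) holds if and only if $(\la^*,\mu^*)$ equals either $(\la,\mu)$ or $(\mu,\la)$.

We have $\la^*=\la$ if and only if $L_k=k$ for all $k$, that is, $y_k\ge x_k>y_{k+1}$. This says that $\mu_k\ge\la_k\ge\mu_{k+1}$ for all $k$, i.e., that $\mu/\la$ is a horizontal strip. In this case $K_l=l-1$ for all $l$, so $\mu^*=\mu$ as well.

By Lemma~\ref{l:basic}, we have $(\la^*,\mu^*)=(\mu,\la)$ if and only if $(\mu',\la')^*=(\mu',\la')$. By the previous paragraph, this holds exactly when $\la'/\mu'$ is a horizontal strip, i.e., when $\la/\mu$ is a vertical strip. \qed

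\section{Final remarks}\label{s:fin}

{\small
\subsection{}
Let us state exactly what is left of Conjecture~\ref{conj:FFLP}. A counterexample $(\la,\mu,\nu)$ must have ties in both $(\la,\mu)$ and $(\la',\mu')$, and must satisfy $c^\nu_{\la,\mu}>c^\nu_{\la^*,\mu^*}\ge1$. The pair $(5522,\,11)$ from Example~\ref{ex:intro} has ties of both kinds.

The proof of Theorem~\ref{t:ties} breaks down at Lemma~\ref{l:noties}. When the two boundary paths have long parallel vertical segments, the $*$-operation exchanges these segments, while each application of the shift lemma only brings matched rows closer together.

\subsection{}
When $\<\ba,\bb\>=0$, a general representation of dimension $\ba+\bb$ has finitely many subrepresentations of dimension~$\ba$. Their number is also the dimension of a space of semi-invariants \cite{DSW07}. Suppose that \eqref{eq:pos} holds and that $\<\ba,\bb\>=\<\ba,\bb^\tau\>=0$. Is the number for $(\ba,\bb)$ always at most the number for $(\ba,\bb^\tau)$? Lemma~\ref{l:rearr} says that if the former is positive, then so is the latter. By the proof of Lemma~\ref{l:dict}, an affirmative answer for the quiver in Section~\ref{s:supp} would prove Conjecture~\ref{conj:FFLP} together with its skew extension.

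\subsection{}
Theorem~\ref{t:supp} has a reformulation in the setting where the $*$-operation first appeared. By the solution of Horn's problem \cite{Kly98,KT99}, for partitions with at most $p$ parts, we have $c^\nu_{\la,\mu}>0$ exactly when there are $p\times p$ Hermitian matrices $A,B,A+B$ with spectra $\la,\mu,\nu$. So a Hermitian matrix with spectrum $\nu$ which is a sum of matrices with spectra $\la$ and $\mu$ is also a sum of matrices with spectra $\la^*$ and~$\mu^*$. It would be interesting to construct the second decomposition from the first.

\subsection{}
Theorem~\ref{t:eq} describes when \emph{all} coefficients in \eqref{eq:FFLP} agree. It does not say for which $\nu$ we have $c^\nu_{\la,\mu}=c^\nu_{\la^*,\mu^*}$. The corresponding question for the LPP inequality is raised in the final remarks of \cite{CP26}.
}

\end{document}
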